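\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\SetAlgorithmName{Mechanism}{mechanism}{List of mechanisms}
\SetArgSty{textrm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bz}{\mathbf{z}}

\title{\bf Discrete Truthful Heterogeneous Facility Location\\ with Any Number of Facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discrete heterogeneous facility location, agents sit at known nodes of a line and privately approve some of $k$ facilities. The facilities must be built at distinct nodes, and an agent's cost is the sum of her distances to those she approves. Approximation guarantees for strategyproof mechanisms were known only for $k=2$. We give a universally strategyproof mechanism that, for every $k$, approximates the social cost within a factor polylogarithmic in $k$, regardless of the number of agents and the length of the line. It is a serial dictatorship whose random order sweeps the line in alternating directions at different scales. The same mechanism approximates the maximum cost within $O(k)$, which we prove asymptotically optimal. Finally, if agents pay only for their nearest approved facility, we show that three facilities already force a ratio linear in the number of agents, even with randomization. This answers a question of Li, Lu, Yao and Zhang.
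\end{abstract}

\section{Introduction}
A planner who builds public facilities depends on information held by their future users, and usually cannot use payments to obtain it. She therefore needs a rule under which lying never helps, and which still produces a solution of low cost. Procaccia and Tennenholtz~\cite{PT} made this task the central example of \emph{approximate mechanism design without money}; the survey~\cite{survey} describes the literature that followed.

Public facilities generally serve different purposes, and they compete for land. The model of Serafino and Ventre~\cite{SV} captures both features. Agents occupy known nodes of a line graph, each agent privately approves some of the facilities, and no two facilities may share a node. Without the last constraint, one could put each facility at the median of its supporters. With it, a report about one facility may affect the location of another, and this creates opportunities to manipulate.

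The case of two facilities is now well understood. For the social cost, Serafino and Ventre gave an optimal randomized mechanism and a deterministic $(n-1)$-approximation for $n$ agents. Kanellopoulos, Voudouris and Zhang~\cite{KVZ} placed the best deterministic ratio between $4/3$ and $17/4$ for the social cost, and showed that it is $2$ for the maximum cost. Kanellopoulos and Voudouris~\cite{KV} recently achieved $4/3$.

The extension to more facilities was posed in~\cite{KVZ}, and we know of no guarantee for any $k\ge3$. The main tool of~\cite{KV} is to reserve the odd nodes for one facility and the even nodes for the other. With $k$ facilities, this leaves each facility only every $k$-th node, and the loss grows linearly with $k$. Must strategyproofness cost a polynomial factor when there are many facilities?

\subsection{Our contribution}
We show that, for the social cost, it need not. Our mechanism, {\sc Alternating-Sweep}, is universally strategyproof and has approximation ratio $O(\log^7 k)$ for every number of agents and every line (Theorem~\ref{thm:main}).

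The mechanism is a serial dictatorship: agents take turns, and each puts her approved facilities that are still unplaced at her nearest free nodes. The task is to choose the order without seeing the preferences, and there are two obstacles. First, greedy choices can cascade. An agent leaves a free node behind her and takes one that a later agent needs; that agent does the same, and the damage may double at every step. Second, a facility with many supporters should be placed early, and by a typical supporter.

To handle the first obstacle, we bound all cascades by a simple marking process on the edges of the line. A sweep from right to left stops cascades that travel to the right, but lets those that travel to the left grow. We nest sweeps of the two directions so that, after a single random shift, growth in either direction is only $O(\log^2k)$ in expectation (Lemma~\ref{lem:reflection}). To handle the second obstacle, we run several sweeps, on random groups of agents of geometrically increasing size.

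Three further results put this bound in context. For deterministic mechanisms we obtain a ratio of $O(k)$, which tends to $1$ when $n/k^2$ grows. For the maximum cost, the best ratio is $\Theta(k)$, with or without randomization, and {\sc Alternating-Sweep} attains it. Finally, when an agent's cost is the distance to her \emph{nearest} approved facility, no ratio depending only on $k$ is possible for any $k\ge3$. Table~\ref{tab} lists the bounds.

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
 & Lower bound & Upper bound\\ \hline
Social cost, randomized & & $O(\log^7k)$\\
Social cost, deterministic & & $7k$, and $1+6k^2/n$ if $n\ge2k$\\
Maximum cost & $k/2$ & $4k$\\
Nearest-facility social cost, $k\ge3$ & $\Omega(n)$ & \\ \hline
\end{tabular}
\caption{Our results. Both lower bounds hold for randomized mechanisms. The second row assumes non-empty approval sets, as in~\cite{KVZ,KV}. The last row concerns the continuous model of~\cite{Yuan,LLYZ}.}
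\label{tab}
\end{table}

\subsection{Related work}
The closest papers are~\cite{SV,KVZ,KV}; the last of these also gives a $2$-approximation for two facilities on any connected graph. A variant with candidate locations, private positions and public preferences is studied in~\cite{KVZ2}, again for two facilities. More than two heterogeneous facilities appear in continuous models where agents have utilities rather than costs~\cite{AD,DFV}. Yuan et al.~\cite{Yuan} introduced the nearest-facility cost with private approvals. Li et al.~\cite{LLYZ} obtained a $2.75$-approximation in that model for two facilities, and asked whether their result extends to three or more.

Serial dictatorship corresponds to the greedy algorithm for online metric matching~\cite{CFFHT}. With $q$ requests on the real line, greedy has ratio $2^q-1$ in the worst order~\cite{KP}, and ratio $\Omega(q^{0.29})$ in a uniformly random order~\cite{GK}. Better bounds hold for random inputs~\cite{BFP}. Here the input is adversarial, but we may design the order using the public positions. Non-greedy online algorithms achieve a logarithmic ratio on the line~\cite{GL,Rag}, but do not directly give strategyproof mechanisms: an agent who is denied a nearby free node may hide an approval, so that a later agent puts the facility there.

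Our construction borrows three standard devices: randomly shifted decompositions~\cite{Arora}, pieces that shrink geometrically towards a boundary (as in Whitney decompositions), and geometrically distributed ranks~\cite{Pugh}.

\section{Preliminaries}
An instance consists of a line with nodes $1,\dots,m$, facilities $1,\dots,k$ with $2\le k\le m$, and $n$ agents at distinct, publicly known nodes $x_1,\dots,x_n$. Agent $i$ has a private \emph{approval set} $S_i\subseteq\{1,\dots,k\}$. Empty sets are allowed except in Section~\ref{sec:det}, and our lower bounds do not use them. Let $N_j$ be the set of agents that approve facility $j$, and let $n_j=|N_j|$.

A \emph{solution} $\bz=(z_1,\dots,z_k)$ assigns distinct nodes to the facilities. The cost of agent $i$, the \emph{social cost} and the \emph{maximum cost} are
\[
\cost_i(\bz)=\sum_{j\in S_i}|x_i-z_j|,\qquad
\SC(\bz)=\sum_i\cost_i(\bz),\qquad
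\MC(\bz)=\max_i\cost_i(\bz).
\]
The optimal values are denoted by $\SC^*$ and $\MC^*$.

A \emph{mechanism} maps the positions and the reported sets to a possibly random solution. It is \emph{strategyproof} if no agent can lower her expected cost by misreporting, whatever the others report. It is \emph{universally strategyproof} if this holds for every fixed outcome of its random choices. Its \emph{approximation ratio} for an objective is the least $\rho$ such that, on every instance, the expected objective value is at most $\rho$ times the optimum.

Fix a solution $\bz^*$ of minimum social cost, and let $\SC_j^*=\sum_{i\in N_j}|x_i-z_j^*|$. At most one agent is at distance $0$ from $z_j^*$, and at most two are at each positive distance. Hence, as observed in~\cite{SV},
\begin{equation}\label{eq:opt}
\SC_j^*\ \ge\ \lfloor n_j^2/4\rfloor\ \ge\ \max\{(n_j^2-1)/4,\ n_j-1\}.
\end{equation}

\paragraph{Serial dictatorships.}
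A \emph{serial dictatorship} considers the agents in an order that does not depend on the reports. On her turn, an agent goes through her reported facilities that are still unplaced, by increasing index, and puts each at the free node nearest to her, breaking ties to the left. Here \emph{free} means that the node hosts no facility yet. At the end, the facilities that nobody reported are put at the leftmost free nodes. They contribute no cost, and we ignore them when analyzing serial dictatorships.

Let $y_j$ be the position of the agent who places facility $j$. We view this placement as a \emph{move} from $y_j$ to $z_j$, of length $r_j=|y_j-z_j|$. By the triangle inequality,
\begin{equation}\label{eq:split}
\SC(\bz)\le\SC^*+\sum_jn_j|y_j-z_j^*|+\sum_jn_jr_j.
\end{equation}
For an integer $v$, \emph{edge $v$} is the edge joining $v$ and $v+1$. After a move, every node from $y_j$ to $z_j$ hosts a facility. Consequently,
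\begin{equation}\label{eq:crossed}
\text{at most $k-1$ distinct edges are ever crossed by moves, and each $r_j\le k-1$.}
\end{equation}

\section{A polylogarithmic-approximation mechanism for the social cost}
Throughout this section, let $H=\lceil\log_2k\rceil$ and $\beta=162H^2$. We begin by defining an order on the nodes.

Let $d_0=0$ and $d_{s+1}=d_s+\max\{1,\lfloor d_s/2\rfloor\}$, which gives the sequence $0,1,2,3,4,6,9,13,\dots$ A \emph{block} is an interval $B=[a,b]$ of integers, labeled \emph{rightward} or \emph{leftward}. Its \emph{start} is $a$ if it is rightward, and $b$ if it is leftward. A block with $|B|\ge2$ is divided into \emph{pieces}: for each $s$ with $d_s<|B|$, piece $s$ consists of the points of $B$ whose distance from the start lies in $[d_s,d_{s+1})$. Each piece is a block with the label opposite to that of $B$.

To \emph{visit} a singleton block is to visit its point. To visit a larger block is to visit its pieces recursively, by increasing $s$. For example, the rightward block $[0,8]$ is visited in the order $0,1,2,3,5,4,8,7,6$. A block with $2\le|B|\le k$ has the following properties.
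\begin{itemize}
\item[(P1)] If a point is at distance $\delta$ from the start, then its whole piece is within distance $3\delta/2$ of the start. This is because $d_{s+1}-1\le3d_s/2$.
\item[(P2)] Every piece has at most $|B|/2$ points.
\item[(P3)] There are at most $4H$ pieces. This is because $d_s\ge(4/3)^{s-1}$ for $s\ge1$.
\end{itemize}

For a \emph{shift} $\sigma\in\{0,\dots,k-1\}$, the \emph{top blocks} are the intervals $[\sigma+qk+1,\sigma+qk+k]$, with $q\in\mathbb Z$, that meet the line. The order $\pi_\sigma$ labels every top block rightward, and visits the top blocks from right to left. Mechanism~\ref{mech} uses an independent copy of this order in each round.

\begin{algorithm}[ht]
\caption{\sc Alternating-Sweep}\label{mech}
$L\gets\lceil\log_\beta n\rceil$\;
Give each agent $i$ an independent \emph{rank} $\tau_i\in\{0,\dots,L\}$, with $\Pr[\tau_i\ge t]=\beta^{-t}$ for $0\le t\le L$\;
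\For{round $t=L,L-1,\dots,0$}{
Draw a uniformly random shift $\sigma_t$\;
\For{each agent $i$ of rank $t$, in the order in which $\pi_{\sigma_t}$ visits their nodes}{
Put each unplaced facility reported by $i$, by increasing index, at the free node nearest to $x_i$ (ties to the left)\;
}}
Put the remaining facilities at the leftmost free nodes\;
\end{algorithm}

\begin{theorem}\label{thm:sp}
Every serial dictatorship is strategyproof. In particular, {\sc Alternating-Sweep} is universally strategyproof.
\end{theorem}
\begin{proof}
Fix the order and an agent $i$. Her report does not affect the placements made before her turn. Suppose that $s$ facilities of $S_i$ are unplaced when her turn begins. Whatever she reports, they end up at $s$ distinct nodes that are free at that moment. A truthful report puts them at the $s$ nearest such nodes.
\end{proof}

We now turn to the approximation ratio. We first prove a combinatorial property of $\pi_\sigma$, then use it to bound the total length of the moves in a round, and finally account for the number of supporters of each facility.

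\subsection{The reflection process}
Let $A$ be a finite set of edges, called \emph{seeds}, and consider a finite sequence of distinct integers. The \emph{reflection process} starts with the seeds marked, and visits the integers in sequence. When it visits $y$, it finds the largest $r\ge0$ such that edges $y-r,\dots,y-1$ are all marked, and marks edges $y,\dots,y+r-1$. Marks are never removed.

In a left-to-right sweep, a single seed marks everything to its right. The next lemma shows that $\pi_\sigma$ limits this growth, and that so does its \emph{mirror image}, obtained by applying $x\mapsto m+1-x$ to every point.

\begin{lemma}\label{lem:reflection}
Fix $A$, and let $\sigma$ be uniformly random. Run the reflection process along $\pi_\sigma$ or along its mirror image, and let $X$ be the final number of marked edges outside $A$. In both cases,
\[
\E[\min\{k,X\}]\le40H^2|A|.
\]
\end{lemma}
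\begin{proof}
Let $A^+$ be the union of the sets $\{h,\dots,h+4\ell-1\}$ over all runs $\{h,\dots,h+\ell-1\}\subseteq A$. The maximal runs already generate this union, so $|A^+|\le4|A|$.

Call a block $B=[a,b]$ \emph{fresh} if, when its visit begins, there is an unmarked edge $c<a$ such that none of the points $c+1,\dots,a-1$ has been visited. Points of $B$ only mark edges $v\ge a$, so $c$ stays unmarked during the visit of $B$. Moreover, a point $y\le c$ cannot mark an edge $v>c$ without marking $c$. Hence the following holds throughout the visit of a fresh block:
\begin{equation}\label{eq:fresh}
\text{every marked edge $v>c$ is a seed, or was marked by a point of $[a,v]$.}
\end{equation}

\medskip\noindent
{\bf Step 1: The points of a fresh block $B$ mark at most $2(|B|-1)$ edges outside $A^+$.}
Let $\ell\ge0$ be the length of the longest run of marked edges ending with edge $a-1$. This run does not change during the visit of $B$. It lies to the right of $c$, so by~\eqref{eq:fresh} it consists of seeds. Thus edges $a,\dots,a+\ell-1$ belong to $A^+$. A point $y\in B$ reflects a run of length at most $\ell+y-a$, and so only marks edges from $a$ to $a+\ell+2(y-a)-1$. The claim follows since $y-a\le|B|-1$.

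\medskip\noindent
{\bf Step 2: If $B=[a,b]$ is fresh and leftward, and $b\notin A^+$, then edge $b$ is unmarked when the visit of $B$ ends.}
Otherwise, by~\eqref{eq:fresh}, some $y\in B$ marked edge $b$. Let $\delta=b-y$. When $y$ was visited, edges $b-2\delta-1,\dots,y-1$ were all marked. They lie to the right of $c$, since $c\le y-1$ is unmarked.

Let $a'$ be the leftmost point of the piece containing $y$, or $a'=b$ if $B$ is a singleton. Since $B$ is leftward, its points to the left of $a'$ had not been visited yet. By~\eqref{eq:fresh}, edges $b-2\delta-1,\dots,a'-1$ are therefore seeds. Property (P1) gives $a'\ge b-3\delta/2$, so this run has length at least $\delta/2+1$. Its fourfold extension contains edge $b$, contradicting $b\notin A^+$.

\medskip\noindent
{\bf Step 3: Freshness passes to pieces.}
All pieces of a fresh leftward block are fresh, with the same edge $c$. Call a non-singleton rightward block \emph{hit} if one of its pieces $[a',b']$ has $b'\in A^+$. If a fresh rightward block is not hit, then all its pieces are fresh too. Indeed, the first piece inherits $c$, and Step 2 applied to each piece $[a',b']$ shows that the next piece is fresh with $c=b'$.

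Now suppose that all top blocks are fresh. For a visited point $y$, follow the nested blocks containing $y$ downwards from its top block. We reach either a fresh block that is hit, or the fresh singleton $\{y\}$. By Step 1, fresh singletons mark nothing outside $A^+$, and
\begin{equation}\label{eq:X}
X\le|A^+|+2\sum_{B\text{ hit}}|B|.
\end{equation}

\medskip\noindent
{\bf Step 4: Averaging over the shift.}
In $\pi_\sigma$ all top blocks are fresh, since no point to the left of a top block is visited before it. In the mirror image, the top blocks are leftward, are visited from left to right, and again have a uniformly random shift. The first of them is fresh. By Step 2, so are all the others, unless some top block $[a,b]$ has $b\in A^+$. This exception has probability at most $|A^+|/k$.

In both cases, every block is a translate of a block in the recursive decomposition of $[1,k]$. Fix a non-singleton rightward block $B$ of that decomposition, and one of its pieces. Over all translates, the expected number of copies $[a',b']$ of this piece with $b'\in A^+$ is at most $|A^+|/k$. By (P3), the expected number of hit copies of $B$ is at most $4H|A^+|/k$. By (P2), non-singleton blocks occur on at most $H$ levels of the decomposition, so their sizes sum to at most $Hk$. Therefore
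\[
\E\Big[\sum_{B\text{ hit}}|B|\Big]\le4H^2|A^+|.
\]
Using~\eqref{eq:X} when all top blocks are fresh, and the bound $k$ otherwise, we obtain
\[
\E[\min\{k,X\}]\le|A^+|+8H^2|A^+|+k\cdot\frac{|A^+|}{k}\le40H^2|A|.\qedhere
\]
\end{proof}

\subsection{The moves in one round}
Facility $j$ is placed in round $t_j=\max_{i\in N_j}\tau_i$. During round $t$, we associate a \emph{token} and a \emph{target} with every facility $j$ that has $t_j\ge t$. The target is at $z_j^*$. The token \emph{waits} at $y_j$ until $j$ is placed, and is at $z_j$ afterwards. At any moment of the round, the \emph{imbalance} of edge $v$ is
\[
D(v)=\#\{\text{tokens at nodes}>v\}-\#\{\text{targets at nodes}>v\}.
\]
It is zero for edges outside the line. A move to the right adds $1$ to the imbalance of every edge it crosses, and a move to the left subtracts $1$. Call an integer \emph{closed} if it hosts a facility or lies outside the line.

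\begin{lemma}\label{lem:imbalance}
The following hold.
\begin{itemize}
\item[(a)] If $u+1,\dots,v$ are all closed, then $D(u)-D(v)$ is at least the number of tokens waiting at these points.
\item[(b)] Immediately after a move from $y$ to $y+r$, we have $D(u)\ge D(v)$ for all $u\in[y-r,y-1]$ and $v\in[y,y+r-1]$.
\end{itemize}
\end{lemma}
\begin{proof}
The difference $D(u)-D(v)$ is the number of tokens minus the number of targets in $[u+1,v]$. A closed node of the line holds the token of a placed facility and at most one target. A point outside the line holds neither. This proves (a). In (b), the points $u+1,\dots,v$ are at distance less than $r$ from $y$. They are closed because the move went to a nearest free node, so (a) applies.
\end{proof}

Let $U_t(v)$ be the largest value of $|D(v)|$ during round $t$, including its beginning and its end. Let $\Phi_t=\sum_vU_t(v)$, and set $U_{L+1}\equiv0$.

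\begin{lemma}\label{lem:area}
For every round $t$, $\E[\Phi_t]\le\beta^{1-t}\,\SC^*$.
\end{lemma}
\begin{proof}
Let $G_t(v)$ be the number of pairs $(i,j)$ such that $\tau_i=t$, $i\in N_j$, and edge $v$ lies between $x_i$ and $z_j^*$. Then $\E[\sum_vG_t(v)]\le\beta^{-t}\SC^*$. Each token introduced in round $t$ starts at a rank-$t$ supporter of its facility. So, when the round begins,
\[
|D(v)|\le Q(v):=U_{t+1}(v)+G_t(v).
\]
Condition on the ranks and on the shifts of the earlier rounds. This fixes $Q$, while $\sigma_t$ remains uniform. The starting points of the new tokens may depend on $\sigma_t$, but the displayed inequality holds for every $\sigma_t$.

Fix an integer $\lambda\ge1$. In parallel with the round, run the reflection process along $\pi_{\sigma_t}$ with seeds $A_\lambda=\{v:Q(v)\ge\lambda\}$. We claim that, after each visit, every edge whose imbalance has been at least $\lambda$ at some moment of this round is marked.

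This holds initially. During the turn of an agent at $y$, suppose that a move from $y$ to $y+r$ raises $D(v)$ to at least $\lambda$. By Lemma~\ref{lem:imbalance}(b), edges $y-r,\dots,y-1$ all have imbalance at least $\lambda$. Moves from $y$ never increase the imbalance of these edges, so this was already true when the turn began. By induction, they were marked before the visit of $y$. The reflection at $y$ therefore marks $v$, which proves the claim.

Mirroring the line exchanges the two directions of moves, and negates the imbalances because there are as many tokens as targets. Hence every edge whose imbalance reaches $-\lambda$ or less is marked in the mirrored process, with the mirrored seeds.

An edge $v\notin A_\lambda$ with $U_t(v)\ge\lambda$ must have been crossed by a move, so by~\eqref{eq:crossed} there are fewer than $k$ such edges. Applying Lemma~\ref{lem:reflection} to both processes gives
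\[
\E_{\sigma_t}\big[\#\{v:U_t(v)\ge\lambda\}\big]\le(1+80H^2)|A_\lambda|\le\frac\beta2|A_\lambda|.
\]
We sum over $\lambda$ and remove the conditioning, to get
\[
\E[\Phi_t]\le\frac\beta2\Big(\E[\Phi_{t+1}]+\beta^{-t}\SC^*\Big).
\]
The lemma follows by downward induction on $t$, starting from $\Phi_{L+1}=0$.
\end{proof}

Moves in opposite directions cancel in $D$. The next lemma shows that this cancellation hides at most a logarithmic factor. Let $R_t=\sum_{j:\,t_j=t}r_j$.

\begin{lemma}\label{lem:moves}
For every round $t$ and all random choices, $R_t\le8H\Phi_t$.
\end{lemma}
\begin{proof}
For an integer $\ell\ge1$, let $M_\ell$ be the number of moves in round $t$ of length at least $2\ell-1$. Partition the integers into intervals of $\ell$ points. Let $J=[a,a+\ell-1]$ be one of them, and suppose that $M_J\ge1$ of these moves start in $J$.

Just before the first of them, all $M_J$ tokens are waiting in $J$. Also, every point within distance $2\ell-2$ of the start of that move is closed, which includes all of $[a-\ell+1,a+2\ell-2]$. By Lemma~\ref{lem:imbalance}(a), for each $q=0,\dots,\ell-1$,
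\[
M_J\le U_t(a-1-q)+U_t(a+\ell-1+q).
\]
When we sum over $q$ and $J$, each edge appears at most twice on the right. Thus $\ell M_\ell\le2\Phi_t$.

Charge a move of length $r\ge1$ to the largest power of two $\ell$ with $2\ell-1\le r$. Then $r<4\ell$, and $\ell\le k/2$ by~\eqref{eq:crossed}. There are at most $H$ such powers, so $R_t\le\sum_\ell4\ell M_\ell\le8H\Phi_t$.
\end{proof}

\subsection{The approximation ratio}
The last two lemmas bound $\E[R_t]$ by a quantity proportional to $\beta^{-t}$. A facility placed in round $t$ is unlikely to have many more than $\beta^{t+1}$ supporters, and these two factors offset each other.

\begin{theorem}\label{thm:main}
For all $n$ and $m\ge k\ge2$, the $\SC$-approximation ratio of {\sc Alternating-Sweep} is $O(\log^7k)$.
\end{theorem}
\begin{proof}
We bound the expectations of the two sums in~\eqref{eq:split}.

\medskip\noindent
{\bf The first sum.}
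An agent $i\in N_j$ can place $j$ only if her rank is maximal in $N_j$. Let $T$ be the largest rank in $N_j\setminus\{i\}$, or $-1$ if this set is empty. For $t<L$ we have $\Pr[\tau_i=t]\le\beta\Pr[\tau_i=t+1]$. By independence,
\[
\Pr[\tau_i\ge T]\le\beta^{-L}+\beta\sum_{t=0}^{L-1}\Pr[\tau_i=t+1,\ T\le t]
\le\frac1n+\beta\Pr[\tau_i>T]\le\frac{\beta+1}{n_j}.
\]
The last step holds because at most one agent of $N_j$ has the strictly largest rank, and all are equally likely to. Therefore $\E[n_j|y_j-z_j^*|]\le(\beta+1)\SC_j^*$, and the first sum has expectation at most $(\beta+1)\SC^*$.

\medskip\noindent
{\bf The second sum.}
Let $\theta_t=H\beta^{t+1}$. We divide the facilities into three classes.
\begin{itemize}
\item Facility $j$ is \emph{large} if $n_j\ge k$. By~\eqref{eq:opt} and~\eqref{eq:crossed}, it satisfies $n_jr_j\le n_j(n_j-1)\le4\SC_j^*$.

\item Facility $j$ is \emph{late} if $\theta_{t_j}<n_j<k$. If this can happen, let $t\ge0$ be the largest integer with $\theta_t<n_j$. Then $t+1\le L$, since $\beta^{t+1}<n$. Being late requires that no agent of $N_j$ has rank above $t$, which has probability
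\[
(1-\beta^{-t-1})^{n_j}\le e^{-H}\le1/k.
\]
As $r_j<k$ and $n_j\ge2$, this event contributes at most $n_j\le4\SC_j^*$ to $\E[n_jr_j]$.

\item Every other facility has $n_j\le\min\{\theta_{t_j},k\}$. By Lemmas~\ref{lem:area} and~\ref{lem:moves}, the expected contribution of these facilities is at most
\[
\sum_{t=0}^L\min\{\theta_t,k\}\,\E[R_t]
\le8H\beta\,\SC^*\sum_{t\ge0}\min\{H\beta,\,k\beta^{-t}\}
\le8H\beta(H^2\beta+2)\,\SC^*.
\]
Here the terms with $t<H$ are at most $H\beta$ each, and the rest sum to at most $2$ because $k\le2^H$.
\end{itemize}

Large and late facilities together contribute at most $4\SC^*$ in expectation. The approximation ratio is thus at most
\[
\beta+6+8H\beta(H^2\beta+2)=O(H^7).\qedhere
\]
\end{proof}

\section{A deterministic mechanism for the social cost}\label{sec:det}
In this section all approval sets are non-empty. The mechanism {\sc Residue-or-Sweep} chooses between two rules according to the public number of agents.
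\begin{itemize}
\item If $n\ge2k$, it puts each facility $j$ at the leftmost node $z$ that minimizes $\sum_{i\in N_j}|x_i-z|$ subject to $z\equiv j\pmod k$. This generalizes the {\sc Parity-Median} rule of~\cite{KV}.
\item If $n<2k$, it runs the serial dictatorship that orders the agents from left to right.
\end{itemize}

\begin{theorem}
{\sc Residue-or-Sweep} is strategyproof. Its $\SC$-approximation ratio is at most $7k$, and at most $1+6k^2/n$ when $n\ge2k$.
\end{theorem}
\begin{proof}
{\bf Case $n\ge2k$.}
The location of $j$ depends only on $N_j$. Let $z$ and $z'$ be its locations with and without the approval of agent $i$. Adding the two optimality inequalities gives $|x_i-z|\le|x_i-z'|$. Since costs are additive, the rule is strategyproof.

Let $W=\sum_jn_j\ge n\ge2k$. Facility $j$ has a permitted node within distance $k-1$ of $z_j^*$, so the social cost is at most $\SC^*+kW$. By~\eqref{eq:opt} and the Cauchy--Schwarz inequality,
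\[
\SC^*\ge\frac14\Big(\frac{W^2}{k}-k\Big)\ge\frac{3W^2}{16k}.
\]
The ratio is therefore at most $1+16k^2/(3W)\le1+6k^2/n\le1+3k$.

\medskip\noindent
{\bf Case $n<2k$.}
Strategyproofness follows from Theorem~\ref{thm:sp}. Define $D$ as before, treating the whole execution as one round. Initially $|D(v)|\le\sum_j|y_j-z_j^*|\le\SC^*$ for every $v$. By Lemma~\ref{lem:imbalance}(b) and its mirror image, no move increases $\max_vD(v)$ or decreases $\min_vD(v)$. So $|D(v)|\le\SC^*$ throughout.

All rightward crossings of an edge precede its leftward crossings. Each edge is thus crossed at most $4\SC^*$ times, and~\eqref{eq:crossed} gives $\sum_jr_j\le4(k-1)\SC^*$. Moreover, $\sum_j(n_j-1)r_j\le(k-1)\SC^*$ by~\eqref{eq:opt}, and $\sum_jn_j|y_j-z_j^*|\le n\,\SC^*$. By~\eqref{eq:split}, the ratio is at most $1+n+5(k-1)\le7k$.
\end{proof}

\section{Maximum cost}
For the maximum cost a polylogarithmic ratio is impossible, and every serial dictatorship is optimal up to a constant factor.

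\subsection{A linear upper bound}
\begin{theorem}
Every serial dictatorship, and hence {\sc Alternating-Sweep}, has $\MC$-approximation ratio at most $4k$.
\end{theorem}
\begin{proof}
If $\MC^*=0$, each agent approves at most one facility and no facility has two supporters. Every approved facility is then placed at its supporter's node. Otherwise $\MC^*\ge1$, and $|S_i|\le\MC^*+1\le2\MC^*$ for every $i$, because facilities occupy distinct nodes. For $j\in S_i$, both $x_i$ and $y_j$ are within $\MC^*$ of the location of $j$ in a solution of minimum maximum cost. By~\eqref{eq:crossed},
\[
\cost_i(\bz)\le\sum_{j\in S_i}\big(|x_i-y_j|+r_j\big)\le2k\,\MC^*+k|S_i|\le4k\,\MC^*.\qedhere
\]
\end{proof}

\subsection{A matching lower bound for randomized mechanisms}
\begin{theorem}
Every strategyproof mechanism, deterministic or randomized, has $\MC$-approximation ratio at least $k/2$.
\end{theorem}
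\begin{proof}
Consider a mechanism with ratio $\rho$. Take $q\ge k$ and $m\ge kq$, and put agents at the first $q$ and the last $q$ nodes. Each agent independently approves one uniformly random facility.

Suppose that agent $i$ instead reports all $k$ facilities. Putting them all at her end of the line gives a maximum cost of at most $m$. So, under the mechanism, her expected total distance from all facilities is at most $\rho m$. This outcome is independent of her true facility, and her expected true cost is thus at most $\rho m/k$. By strategyproofness, the same bound holds when she is truthful. The expected social cost is therefore at most $2q\rho m/k$.

Let $a_j$ and $b_j$ count the supporters of $j$ in the two groups. Every solution has social cost at least $(m-2q)\sum_j\min\{a_j,b_j\}$. The difference $a_j-b_j$ has mean zero and variance at most $2q/k$, so
\[
\E\Big[\sum_j\min\{a_j,b_j\}\Big]=q-\frac12\sum_j\E|a_j-b_j|\ge q-\sqrt{qk/2}.
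\]
It follows that $\rho\ge\frac k2\big(1-\frac{2q}m\big)\big(1-\sqrt{k/(2q)}\big)$. Let $m\to\infty$ and then $q\to\infty$.
\end{proof}

\section{A lower bound for nearest-facility costs}
We finally consider the model of~\cite{Yuan,LLYZ}. Agents have public positions on the real line, agents and facilities may share points, and the cost of agent $i$ is $\min_{j\in S_i}|x_i-z_j|$. We show that the constant ratio of Li et al.~\cite{LLYZ} does not extend beyond two facilities.

\begin{theorem}
In the nearest-facility model with $k\ge3$ facilities and an odd number $n\ge5$ of agents, every strategyproof mechanism, deterministic or randomized, has $\SC$-approximation ratio at least $(n-3)/6$.
\end{theorem}
\begin{proof}
Write $n=2q+3$, take $\Delta>2$, and consider a mechanism with ratio $\rho$. Instance $I$ has
\begin{itemize}
\item $q$ agents at $-1$ who approve $\{3\}$;
\item $q$ agents at $0$ and one agent at $\Delta$ who approve $\{1,2\}$;
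\item two agents $a_1,a_2$ at $0$, where $a_j$ approves $\{j,3\}$.
\end{itemize}
For $j\in\{1,2\}$, instance $I_j$ differs from $I$ only in that $a_j$ approves $\{j\}$. Putting facility $3$ at $-1$, facility $j$ at $0$ and facility $3-j$ at $\Delta$ has social cost $1$ in both $I$ and $I_j$. Hence the mechanism has expected social cost at most $\rho$ in all three instances.

In each instance, let $Y=\min\{|z_1|,|z_2|\}+|z_3+1|$, and let $Z$ be the indicator of the event $\SC(\bz)\ge\Delta/2$. Since $\SC(\bz)\ge qY$, we have
\[
\E[Y+Z]\le\varepsilon:=\rho/q+2\rho/\Delta.
\]

Consider $I_j$. If $Z=0$, then $|z_j|<\Delta/2$ because of agent $a_j$. The agent at $\Delta$ must then be served by facility $3-j$, so $z_{3-j}>\Delta/2$ and $|z_j|\le Y$. If $Z=1$, we use $|z_3|\le Y+1$. In both cases $\min\{|z_j|,|z_3|\}\le Y+Z$. In instance $I$, agent $a_j$ can thus secure expected cost at most $\varepsilon$ by reporting $\{j\}$. By strategyproofness, each of $a_1$ and $a_2$ has expected cost at most $\varepsilon$ in $I$.

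Now consider $I$. If $Z=0$, then $z_j>\Delta/2>1$ for some $j\in\{1,2\}$, and $a_j$ has cost at least $\min\{1,|z_3|\}\ge1-Y$. The total cost of $a_1$ and $a_2$ is therefore always at least $1-Y-Z$. Taking expectations gives $2\varepsilon\ge1-\varepsilon$. Letting $\Delta\to\infty$, we obtain $\rho\ge q/3$.
\end{proof}

\section{Conclusion and open problems}
On the discrete line, any number of heterogeneous facilities can be located truthfully at a polylogarithmic loss in social cost. For the maximum cost the loss is linear in $k$, and for nearest-facility costs it cannot be bounded in terms of $k$ at all.

We have not determined the best ratio for the social cost. The exponent in Theorem~\ref{thm:main} is probably not optimal, and we have no lower bound that grows with $k$. Is a constant ratio possible? Can a deterministic mechanism achieve a ratio of $o(k)$?

It is also open whether Theorem~\ref{thm:main} extends to trees or to general graphs. Serial dictatorships remain strategyproof there, but our order relies on the fact that a cascade on a line can travel in only two directions.

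\end{document}
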